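\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\RG}{\mathfrak R}
\newcommand{\CC}{\mathfrak C}
\newcommand{\g}{\mathfrak g}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\half}{\tfrac12}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Critical scaling for golden mean skew products:\\ a proof without computer estimates}
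\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koch proved, with the aid of a computer, that Fibonacci iterates of the zero-energy almost Mathieu maps have a scaling limit at the critical coupling. The limit comes from a hyperbolic fixed point of a renormalization transformation, and it is shared by all nearby families with the same symmetry. We give a short analytic proof. An explicit contour integral conjugates the renormalized almost Mathieu family to the family itself, and the fixed point is obtained from an infinite product of such conjugacies. Hyperbolicity reduces to a three-term recursion for Fourier coefficients. The expanding eigenvalue turns out to be exactly the cube of the golden mean, as Koch had conjectured.
\end{abstract}

\section{Introduction}

Let $\alpha=(\sqrt5-1)/2$, and let $A$ be an analytic function of period $1$ with values in $\mathrm{SL}(2,\R)$. This paper is about scaling limits of the products
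\begin{equation}
A^{*q}(x)=A(x+(q-1)\alpha)\cdots A(x+\alpha)A(x),\qquad
A^{*(-q)}(x)=A^{*q}(x-q\alpha)^{-1},
\end{equation}
when $q$ runs through Fibonacci numbers. For a number $\gamma$ and a matrix function $C$, write $(\gamma,C)$ for the skew-product map $(x,y)\mapsto(x+\gamma,C(x)y)$, and call $C$ its factor. Then $A^{*q}$ is the factor of the $q$-th iterate of $G=(\alpha,A)$.

The main example is given by the almost Mathieu (AM) factors
\begin{equation}\label{AM}
A(s,x)=\mat{E-2e^s\cos(2\pi(x+\xi))}{-1}{1}{0},
\end{equation}
the transfer matrices of the Harper--Hofstadter model \cite{Harper,Hof} at energy $E$ and coupling $e^s$. The model has a metal-insulator transition at $s=0$; see \cite{Jito}. Renormalization group (RG) studies of this transition \cite{KochAM,KK} led Koch to conjecture that rescaled Fibonacci products converge near the critical point, to limits that do not depend on the family. In the main theorem of \cite{Koch} he proved this for one-parameter families with a symmetry called anti-reversibility. The AM family has this symmetry if
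\begin{equation}\label{param}
E=0,\qquad \xi=\alpha/2-1/4 ,
\end{equation}
and we fix these values throughout. Supercritical maps were studied later in \cite{KochSuper}.

The proof in \cite{Koch} is, to our knowledge, the only one so far. It uses a computer to locate an RG fixed point, to bound the derivative of the RG transformation near that point, and to follow the AM family into its vicinity. Further arguments, which rely on theorems of Avila about the AM cocycle, identify the critical parameter and establish transversality.

Our proof rests on two exact statements instead.
\begin{itemize}
\item Three RG steps take the AM map with parameter $s$ to the AM map with parameter $\alpha^{-3}s$, up to an explicit entire change of coordinates (Proposition \ref{selfsim}). Iterating this identity gives the fixed point, its unstable manifold, and the convergence of the products.
\item Every entire anti-reversible infinitesimal deformation of the critical AM map is the sum of a change of $s$ and a change of coordinates (Lemma \ref{rigid}). Renormalization expands the first. It acts on the second by rescaling the variable $x$, which is a contraction once constant rotations are factored out. This gives hyperbolicity.
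\end{itemize}
Apart from textbook analysis, we use only Guichard's theorem on the equation $f(x+1)-f(x)=h(x)$ and the stable manifold theorem.

The first statement belongs to the monodromization method of Buslaev and Fedotov \cite{BF}. They showed that the monodromy matrices of minimal entire solutions are again trigonometric polynomials, and they solved the zero-energy AM equation by contour integrals. Exact renormalization formulas for related models are due to Fedotov and Klopp \cite{FK} and to Fedotov and Sandomirskiy \cite{FS}. Our integral is a relative of the one in \cite{BF}, chosen so that the symmetry is visible and the monodromy is again of AM form. It is built from Faddeev's quantum dilogarithm \cite{Fad}. The underlying idea of solving an equation together with its modular dual is also Faddeev's; for the Hofstadter model see \cite{HKT}. The reduction to a first order equation at zero energy is familiar from the chiral gauge \cite{WZ,HKW,BJK}. From \cite{Koch} we take the RG setting and the idea of a commutator correction, but none of the results. We have not seen the second statement in the literature.

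\section{Main results}

Set $\beta=\alpha^3$, so that $\beta=2\alpha-1$ and $\beta^{-1}=4+\beta$. For a map $H=(\gamma,C)$ let $-H=(\gamma,-C)$, and let $C_\circ(x)=C(x-\gamma/2)$ be the \emph{symmetric factor} of $H$.

Renormalization acts on pairs $P=(F,G)$, with $F=(1,B)$ and $G=(\alpha,A)$. We call a pair \emph{proper} if $FG=GF$ and $\det A=\det B=1$. One RG step replaces $(F,G)$ by $(G,FG^{-1})$ and rescales. With the ordering and sign conventions of \cite{Koch}, three steps give
\begin{equation}\label{RG}
\RG^3(P)=\bigl(-\Lambda^{-1}GF^{-1}G\Lambda\,,\;-\Lambda^{-1}G^{-1}FG^{-1}FG^{-1}\Lambda\bigr),
\qquad \Lambda(x,y)=(\beta x,L_3y),
\end{equation}
where the matrix $L_3$ may depend on $P$. A pair is \emph{anti-reversible} if
\begin{equation}\label{anti}
B_\circ(x)^\top=B_\circ(-x),\qquad A_\circ(x)^\top=-A_\circ(-x).
\end{equation}
The AM pair $\PP(s)=((1,\one),(\alpha,A(s,\cdot)))$ is proper and anti-reversible, since
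\begin{equation}\label{AMsym}
A_\circ(s,x)=\mat{-2e^s\sin(2\pi x)}{-1}{1}{0}.
\end{equation}

We work in the same Banach spaces as \cite{Koch}. Fix radii with
\begin{equation}\label{radii}
\half<\rho_G\le\rho_F<\alpha^{-3}\rho_G-\half\alpha^{-1},
\end{equation}
for example $\rho_F=2$ and $\rho_G=11/8$. Let $\FF$ be the space of real anti-reversible pairs for which
\[
\|P\|=\sum_{k\ge0}\bigl(\|b_k\|\rho_F^k+\|a_k\|\rho_G^k\bigr)<\infty,\qquad
B_\circ(x)=\sum_k b_kx^k,\quad A_\circ(x)=\sum_k a_kx^k .
\]
Pairs in $\FF$ need not be proper. Commutativity is understood where both $FG$ and $GF$ are defined. A \emph{family} is a bounded analytic map from a disk $|s|<r$ to the complexification of $\FF$ that is real for real $s$. Families on a given disk carry the sup-norm.

\begin{theorem}\label{thmA}
There are an orthogonal reflection $L$ and a proper anti-reversible pair $P_*$ such that $\RG^3(P_*)=P_*$ with $L_3=L$. The factors of $P_*$ are non-constant entire functions, real on $\R$.

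Furthermore, there is a real analytic map $\RG_3$, from a neighborhood of $P_*$ in $\FF$ to $\FF$, that agrees on proper pairs with $\RG^3$, for an orthogonal reflection $L_3=L_3(P)$ with $L_3(P_*)=L$. The derivative $D\RG_3(P_*)$ is compact. It has the simple eigenvalue $\alpha^{-3}$, and the rest of its spectrum lies in the disk $|z|\le\alpha^3$.
\end{theorem}

Let $\TT$ be the transformation \eqref{RG} with the fixed choice $L_3=L$, and with inverse matrices replaced by adjugates, so that it is defined on all of $\FF$. Let $p_n$ be the Fibonacci numbers, with $p_1=p_2=1$, and let $q_n=p_{n+1}$. By induction, the factors of $\TT^n\PP(\beta^ns)$ are
\begin{equation}\label{products}
\begin{aligned}
B_n(s,x)&=(-1)^nL^{-n}A^{*(-1)^{n+1}p_{3n}}(\beta^ns,\beta^nx)\,L^n,\\
A_n(s,x)&=(-1)^nL^{-n}A^{*(-1)^{n}q_{3n}}(\beta^ns,\beta^nx)\,L^n .
\end{aligned}
\end{equation}

\begin{theorem}\label{thmB}
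{\rm(a)} The functions $B_n$ and $A_n$ converge, uniformly on compact subsets of $\C^2$, to entire functions $B_*(s,x)$ and $A_*(s,x)$. For $s$ near $0$, the pairs $\PP_*(s)$ with these factors parametrize the local unstable manifold of $\RG_3$ at $P_*=\PP_*(0)$.

{\rm(b)} There is an open disk $D$ centered at $0$ with the following property. Given $r>0$, there are an integer $m$ and an open neighborhood of the AM family, in the space of families on $|s|<r$, such that for each family $\QQ$ in this neighborhood there exist real numbers $s_*$ and $c\ne0$ with
\begin{equation}\label{univ}
\RG_3^{\,n-m}\,\TT^m\,\QQ(s_*+c\beta^ns)\longrightarrow\PP_*(s)\qquad(n\to\infty).
\end{equation}
The factors converge uniformly on compact subsets of $D\times\C$. If the pairs in $\QQ$ are proper, and if they are first conjugated by a suitable constant rotation, then $\TT^n\QQ(s_*+c\beta^ns)\to\PP_*(s)$ in the same sense.
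\end{theorem}

For periodic factors, the last claim says that the products \eqref{products} of the perturbed family have the same limits as those of the AM family. The two theorems are proved in Subsections \ref{proofA} and \ref{proofB}.

They give Theorems 2.2 and 2.3 of \cite{Koch}. There the expanding eigenvalue $\mu_2$ is shown to be at least $\alpha^{-3}$, and equality is conjectured. The extension of $\RG^3$ to non-proper pairs involves a choice, and our choice differs from Koch's. We do not treat the reversible fixed point of $\RG^6$ or the supercritical results of \cite{Koch}.

\begin{remark}
The limits in \cite[Theorem 2.3]{Koch} are displayed in abbreviated form. In \eqref{products} we have written out the signs and powers that occur in the $n$-th RG iterate, which is the object shown to converge there. Negative exponents can be avoided. With $J$ as in \eqref{JS} below, anti-reversibility gives $A^{*(-k)}(x)=(-1)^kJ^{-1}A^{*k}(-x)J$. Since $p_{3n}$ is even and $q_{3n}$ is odd, the reflection $L'=JL$ satisfies
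\begin{align*}
L'^{-n}A^{*q_{3n}}\bigl(\beta^ns,(-\beta)^nx\bigr)L'^n&=A_n(s,x),\\
(-1)^nL'^{-n}A^{*p_{3n}}\bigl(\beta^ns,(-\beta)^nx\bigr)L'^n&=JB_n(s,-x)J^{-1}.
\end{align*}
\end{remark}

\section{The RG transformation}

In this section $L$ can be any orthogonal reflection. It will be fixed in Proposition \ref{selfsim}. Define
\begin{equation}\label{JS}
J=\mat01{-1}0,\qquad S=\mat100{-1},
\end{equation}
and denote the adjugate of a matrix $C$ by $C^\dagger$.

\subsection{Basic identities}

By \eqref{RG}, the symmetric factors of $\TT P$ are
\begin{equation}\label{T}
\begin{aligned}
\tilde B_\circ(x)&=-L\,A_\circ(\beta x-\tfrac{\alpha^2}2)\,B_\circ(\beta x)^\dagger A_\circ(\beta x+\tfrac{\alpha^2}2)\,L,\\
\tilde A_\circ(x)&=-L\,A_\circ(\beta x+\alpha^2)^\dagger B_\circ(\beta x+\tfrac{\alpha^2}2)\,A_\circ(\beta x)^\dagger B_\circ(\beta x-\tfrac{\alpha^2}2)\,A_\circ(\beta x-\alpha^2)^\dagger L .
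\end{aligned}
\end{equation}
These products are palindromic, so $\TT$ preserves \eqref{anti}. By \eqref{radii}, $\TT$ is a bounded polynomial map from $\FF$ to the analogous space with slightly larger radii. Hence its derivatives are compact operators on $\FF$. Since $\alpha^2+\beta/2=1/2$, we also see the following.
\begin{equation}\label{improve}
\begin{minipage}{0.85\textwidth}
For $R>\half$, the symmetric factors of $\TT P$ on the disk $|x|<\half+\beta^{-1}(R-\half)$ involve only those of $P$ on the disk $|x|<R$.
\end{minipage}
\end{equation}

The failure to commute is measured by the difference of the symmetric factors of $FG$ and $GF$,
\[
\Delta(P)(x)=B_\circ(x+\tfrac\alpha2)A_\circ(x-\half)-A_\circ(x+\half)B_\circ(x-\tfrac\alpha2),
\]
which is analytic near $x=0$. Assume that $\det A=\det B=1$. The maps $\hat F=GF^{-1}G$ and $\hat G=G^{-1}FG^{-1}FG^{-1}$ satisfy
\begin{equation}\label{hat}
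\hat F\hat G=FG^{-1},\qquad \hat G\hat F=G^{-1}F .
\end{equation}
As $FG^{-1}-G^{-1}F=-G^{-1}(FG-GF)G^{-1}$ on the level of factors, we get
\begin{equation}\label{comm}
\Delta(\TT P)(x)=-L\,A_\circ(\beta x+\half)^{-1}\,\Delta(P)(\beta x)\,A_\circ(\beta x-\half)^{-1}L .
\end{equation}
In particular, $\TT$ maps proper pairs to proper pairs.

\subsection{Changes of coordinates}

A \emph{gauge} is an entire function $U:\C\to\mathrm{SL}(2,\C)$ with $U(-x)^\top U(x)=\one$. The rotations $e^{\theta J}$ are examples. Write $U\cdot P$ for the pair obtained by conjugating both components of $P$ with the map $(x,y)\mapsto(x,U(x)y)$. This replaces the symmetric factor of $(\gamma,C)$ by $U(x+\gamma/2)C_\circ(x)U(x-\gamma/2)^{-1}$. So the action is linear in $P$, and it preserves anti-reversibility and properness. Directly from \eqref{RG},
\begin{equation}\label{equiv}
\TT(U\cdot P)=(\sigma U)\cdot\TT P,\qquad (\sigma U)(x)=L\,U(\beta x)\,L .
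\end{equation}
Infinitesimal gauges form the space $\g$ of entire traceless matrix functions $\zeta$ with $\zeta(-x)^\top=-\zeta(x)$. Its constant elements are the multiples of $J$, and $\sigma J=-J$. For $\zeta\in\g$, let $\delta_P\zeta$ be the derivative of $e^{\varepsilon\zeta}\cdot P$ at $\varepsilon=0$. Its symmetric factors are
\begin{equation}\label{delta}
\zeta(x+\half)B_\circ(x)-B_\circ(x)\zeta(x-\half),\qquad
\zeta(x+\tfrac\alpha2)A_\circ(x)-A_\circ(x)\zeta(x-\tfrac\alpha2).
\end{equation}

\section{The fixed point}

\subsection{Two difference equations}

In this subsection, $(\omega,\omega')$ stands for either $(\beta,1)$ or $(1,\beta)$. In both cases $\omega\omega'=\beta$ and $\omega+\omega'=1+\beta$. Faddeev's quantum dilogarithm \cite{Fad}, in a normalization that suits us, is
\[
g(y)=\exp\left(-\int_{\R+i}\frac{e^{2y\tau}\,d\tau}{4\tau\sinh(\tau)\sinh(\beta\tau)}\right),\qquad |\re y|<\frac{1+\beta}2 .
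\]
We recall the properties that we need, with their proofs. For $\im y>0$ and $|\re y|<\omega'/2$, summing the residues at $\tau=i\pi k/\omega'$, $k\ge1$, shows that
\[
-\int_{\R+i}\frac{e^{2y\tau}\,d\tau}{2\tau\sinh(\omega'\tau)}=\log\bigl(1+e^{2\pi iy/\omega'}\bigr).
\]
Hence
\begin{equation}\label{g1}
g(y+\tfrac\omega2)=\bigl(1+e^{2\pi iy/\omega'}\bigr)\,g(y-\tfrac\omega2).
\end{equation}
This continues $g$ to a meromorphic function whose poles lie in $(-\infty,-\frac{1+\beta}2]$. The integral gives $\log g(y)=O(e^{-2\im y})$ for $|\re y|\le\half$. So by \eqref{g1}, $g(y)\to1$ as $\im y\to+\infty$ in any sector $|\re y|\le C\im y$. Finally,
\begin{equation}\label{g2}
g(y)g(-y)=g(0)^2e^{i\pi y^2/\beta},
\end{equation}
because by \eqref{g1} the quotient of the two sides has the incommensurate real periods $1$ and $\beta$.

\begin{lemma}\label{scalar}
There is an analytic function $\varphi_s(t)$ of $|s|<1$ and $t\in\C$ that is even in $t$, is real for real $s$ and $t$, does not vanish identically for $s=0$, and solves both equations
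\begin{equation}\label{double}
\varphi_s(t+\omega)-\varphi_s(t-\omega)=2e^{s/\omega'}\sin(\pi t/\omega')\,\varphi_s(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $c=-\frac{1+\beta}4+\frac{is}{2\pi}$ and $\Gamma=e^{i\pi/4}\R$. Define
\[
\psi_s(t)=\int_\Gamma k(t,y)f(y)\,dy,\qquad
k(t,y)=e^{i\pi(t^2+4ty)/(2\beta)},\qquad f(y)=g(c+y)g(c-y).
\]
We will also use $h(y)=g(c+\frac\omega2+y)g(c+\frac\omega2-y)$. Both $f$ and $h$ are even.

Let $\ell(y)=\re y-\im y$, so that $\Gamma=\{\ell=0\}$. The poles of $f$ lie on the half-lines $\pm(c+\frac{1+\beta}2+[0,\infty))$. On these half-lines
\[
|\ell|\ge\frac{1+\beta}4-\frac{\sqrt2\,|s|}{2\pi}>0 .
\]
Thus $f$ has no poles on $\Gamma$. In the same way, $h$ has none in the strip $|\ell|\le\omega/2$. By \eqref{g2} and the behavior of $g$ in sectors, both functions are $O(e^{-\pi|y|^2/\beta+C|y|})$ at the two ends of this strip. So $\psi_s(t)$ is analytic in $(s,t)$ and even in $t$. On the line $e^{-i\pi/4}\R$, the function $\psi_0$ is a Gaussian times the Fourier transform of $f|_\Gamma$. Hence $\psi_0\not\equiv0$.

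To check \eqref{double}, put
\[
\lambda=e^{s/\omega'},\qquad q=e^{i\pi\omega/(2\omega')},\qquad z=e^{i\pi t/\omega'},\qquad Y=e^{2\pi iy/\omega'}.
\]
Then $k(t\pm\omega,y)=q(zY)^{\pm1}k(t,y)$ and $k(t,y\pm\frac\omega2)=z^{\pm1}k(t,y)$. Since $e^{2\pi ic/\omega'}=(i\lambda q)^{-1}$, equation \eqref{g1} and evenness give
\[
i\lambda\,h(y\pm\tfrac\omega2)=(qY^{\pm1}+i\lambda)f(y).
\]
As $2\sin(\pi t/\omega')=-i(z-z^{-1})$, the difference between the two sides of \eqref{double}, for the function $\psi_s$, equals
\[
\int_\Gamma k f\,\bigl[z(qY+i\lambda)-z^{-1}(qY^{-1}+i\lambda)\bigr]dy
=i\lambda\Bigl(\int_{\Gamma+\omega/2}-\int_{\Gamma-\omega/2}\Bigr)k(t,y)h(y)\,dy .
\]
This vanishes by Cauchy's theorem.

The function $\psi^*_s(t)=\overline{\psi_{\bar s}(\bar t)}$ solves \eqref{double} as well. For $\varphi$ take one of $\psi+\psi^*$ and $i(\psi-\psi^*)$ that is not identically zero at $s=0$.
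\end{proof}

\subsection{Self-similarity of the AM family}

\begin{proposition}\label{selfsim}
There are an orthogonal reflection $L$ and gauges $U_s$, analytic in $(s,x)$ for $s$ near $0$ and real for real arguments, such that $U_0(0)=\one$ and
\begin{equation}\label{ss}
\TT\PP(s)=U_s\cdot\PP(s/\beta).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} With $a=\beta/2$ and $b=1/2$, define
\[
\Xi_s(t)=\mat{\varphi_s(t+a-b)}{-\varphi_s(t+a+b)}{-\varphi_s(t-a-b)}{-\varphi_s(t-a+b)},\qquad
m_s(t)=\mat{2e^s\cos(\pi t)}110 .
\]
Then
\begin{equation}\label{Xi}
m_s(t)\,\Xi_s(t-a)=-\Xi_s(t+a)\,S,\qquad
S\,\Xi_s(t-b)=-\Xi_s(t+b)\,m_{s/\beta}(t/\beta).
\end{equation}
Indeed, the second row of the first identity is trivial, and its first row is \eqref{double} for $\omega=\beta$ at the points $t\mp b$. The second column of the second identity is trivial, and its first column is \eqref{double} for $\omega=1$ at the points $t\pm a$.

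Since $\det m_s=\det S=-1$, the function $\det\Xi_s$ has the periods $\beta$ and $1$. So it is constant. As $\varphi_s$ is even, its value is
\[
\det\Xi_s(0)=-\varphi_s(a-b)^2-\varphi_s(a+b)^2 .
\]
Suppose that this vanishes at $s=0$. Then $\Xi_0(0)=0$, because $\varphi_0$ is real. By \eqref{Xi}, $\Xi_0$ vanishes on the dense set $\Z+\beta\Z$, contradicting $\varphi_0\not\equiv0$. So for $s$ near $0$, we can multiply $\varphi_s$ by a real analytic function of $s$ to achieve $\det\Xi_s=-1$.

Evenness of $\varphi_s$ also gives $\Xi_s(-t)^\top=-\Xi_s(t)^\dagger$, that is, $\Xi_s(-t)^\top\Xi_s(t)=\one$. Therefore $L=\Xi_0(0)$ is an orthogonal reflection, and $U_s(x)=L\,\Xi_s(2\beta x)$ is a gauge with $U_0(0)=\one$.

\emph{Step 2.} Write $\PP(s)=(F,G)$ and $\PP(s/\beta)=(F,G')$. Let $K=(\half,S)$. Then $K^2=F$, and $KG=-GK$ by \eqref{AMsym}. The map $N=GK^{-1}$ anticommutes with $K$, translates $x$ by $\beta/2$, and has the symmetric factor $A_\circ(s,x-\frac14)S=m_s(2x)$. Define $N'=G'K^{-1}$ in the same way. The map $N'K^4$ translates by $\beta/2+2=1/(2\beta)$ and has the symmetric factor $m_{s/\beta}(2x)$.

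Now let $\Theta(x,y)=(\beta x,\Xi_s(2\beta x)y)$. With $t=2\beta x$, the identities \eqref{Xi} say precisely that
\[
\Theta^{-1}N\Theta=-K,\qquad \Theta^{-1}K\Theta=-N'K^4 .
\]
Since $G=NK$, the maps in \eqref{hat} satisfy $\hat F=(NK)^2K^{-2}=-N^2$ and $\hat F\hat G=KN^{-1}$. Consequently
\[
\Theta^{-1}\hat F\Theta=-F,\qquad \Theta^{-1}\hat F\hat G\Theta=N'K^3=FG',
\]
and so $\Theta^{-1}\hat G\Theta=-G'$. This is \eqref{ss}, because $\Theta(x,y)=\Lambda(x,U_s(x)y)$.
\end{proof}

\subsection{The scaling limit}\label{limit}

By \eqref{ss}, \eqref{equiv} and induction, for $s$ near $0$,
\[
\TT^n\PP(\beta^ns)=\bigl(\sigma^{n-1}U_{\beta^ns}\bigr)\cdots\bigl(\sigma U_{\beta^2s}\bigr)\,U_{\beta s}\cdot\PP(s).
\]
Here
\[
(\sigma^{n-1}U_{\beta^ns})(x)=L^{n-1}U_{\beta^ns}(\beta^{n-1}x)L^{n-1}=\one+O(\beta^n),
\]
uniformly for bounded $x$, since $U_0(0)=\one$ and $L$ is orthogonal. So the product converges to a gauge $\Phi_s$, analytic in $s$, and
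\begin{equation}\label{Pstar}
\TT^n\PP(\beta^ns)\longrightarrow\PP_*(s)=\Phi_s\cdot\PP(s),\qquad \TT\PP_*(s)=\PP_*(s/\beta).
\end{equation}
The second identity follows by applying $\TT$ to the limit. Applying $\TT^k$ extends the convergence to a disk of values $s$ that is $\beta^{-k}$ times larger. Thus $B_n$ and $A_n$ converge uniformly on compact subsets of $\C^2$. The pairs $\PP_*(s)$ are entire, proper and anti-reversible, and they are real for real $s$. In particular, $P_*=\PP_*(0)$ is a fixed point of $\TT$.

Suppose that one of the factors of $P_*$ is constant. We have $P_*=(\sigma^n\Phi_0)\cdot\TT^n\PP(0)$ for all $n$. Evaluating that factor at $x=i\beta^{-n}$ and using \eqref{products}, we find that $A^{*k}(0,i)$ stays bounded along a sequence with $|k|\to\infty$. But on the line $\im x=1$, the upper left entry of $A(0,x)$ has modulus greater than $3$. Each step of the associated second order recursion then at least doubles the solution with initial vector $(1,0)$, so $\|A^{*k}(0,i)\|\ge2^{|k|}$. This contradiction completes the proof of the first part of Theorem \ref{thmA}.

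\section{Hyperbolicity}

Linear spaces are complexified whenever spectra are discussed.

\subsection{Infinitesimal deformations}

Let $P$ be a proper anti-reversible pair with entire factors. A \emph{deformation} of $P$ is a pair of entire matrix functions $v=(\dot B,\dot A)$, regarded as symmetric factors, that satisfies \eqref{anti} and the linearized conditions of properness:
\[
\tr(B_\circ^\dagger\dot B)=\tr(A_\circ^\dagger\dot A)=0,\qquad D\Delta(P)v=0 .
\]
Every $\delta_P\zeta$ with $\zeta\in\g$ is a deformation.

\begin{lemma}\label{rigid}
Every deformation of $\PP(0)$ is of the form $\tau\PP'(0)+\delta_{\PP(0)}\zeta$, with unique $\tau\in\C$ and $\zeta\in\g$.
\end{lemma}

\begin{proof}
We simplify a given deformation $(\dot B,\dot A)$ by subtracting terms $\delta\zeta$, where $\delta=\delta_{\PP(0)}$.

\emph{Step 1.} Guichard's theorem \cite{Gui} states that every entire function is of the form $f(x+1)-f(x)$ with $f$ entire. So $\zeta(x+\half)-\zeta(x-\half)=\dot B(x)$ has a traceless entire solution. The function $-\zeta(-x)^\top$ is another solution, and the average of the two lies in $\g$. Thus we may assume that $\dot B=0$. Then $\dot A$ has period $1$, by the linearized commutation relation.

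\emph{Step 2.} The elements of $\g$ with period $1$ are
\[
\zeta(x)=\mat{a(x)}{f(\frac\alpha2+x)}{-f(\frac\alpha2-x)}{-a(x)},
\]
with $a$ and $f$ entire of period $1$, and $a$ odd. Let $w(x)=-2\sin(2\pi x)$ and $a^\pm(x)=a(x\pm\frac\alpha2)$. By \eqref{delta}, the first component of $\delta\zeta$ is zero, and the second is
\begin{equation}\label{cob}
\mat{w\,(a^+-a^-)+f(\alpha+x)-f(\alpha-x)}{\;-a^+-a^--w f(x)}{-a^+-a^--w f(-x)}{f(-x)-f(x)} .
\end{equation}
By \eqref{anti}, the entries $\dot A_{11}$ and $\dot A_{22}$ are odd, and $\dot A_{21}(x)=-\dot A_{12}(-x)$. The determinant condition reads $w\dot A_{22}=\dot A_{12}-\dot A_{21}$.

Taking $f=-\dot A_{22}/2$, we achieve $\dot A_{22}=0$. Then $\dot A_{12}=\dot A_{21}$ is odd. Call a sequence \emph{rapid} if it decays faster than any exponential. The entire functions of period $1$ are those with rapid Fourier coefficients. The map $a\mapsto a^++a^-$ multiplies the $k$-th coefficient by $2\cos(\pi k\alpha)$. It is a bijection of the odd entire functions of period $1$, because $\operatorname{dist}(k\alpha,\Z)\ge\mathrm{const}/|k|$ for $k\neq0$. So we can remove $\dot A_{12}$ and $\dot A_{21}$ as well.

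\emph{Step 3.} Only the odd function $\dot A_{11}$ is left. The matrix \eqref{cob} has no entries other than the upper left one precisely if $f$ is even and $a^++a^-=-wf$. Let $f_k=f_{-k}$ be the Fourier coefficients of $f$, and let $t_k=\tan(\pi k\alpha)$. The $k$-th coefficient of $wf$ is $i(f_{k-1}-f_{k+1})$, so that of $a^+-a^-$ is $t_k(f_{k-1}-f_{k+1})$. Hence the $k$-th coefficient of the upper left entry of \eqref{cob} is $ih_k$, where
\begin{equation}\label{rec}
h_k=t_{k-1}(f_{k-2}-f_k)+t_{k+1}(f_{k+2}-f_k)+2\sin(2\pi k\alpha)f_k .
\end{equation}
We claim that for every rapid sequence $(h_k)_{k\ge2}$, the equations \eqref{rec} with $k\ge2$ have exactly one rapid solution $(f_k)_{k\ge0}$.

The claim implies the lemma. It allows us to remove all Fourier modes of $\dot A_{11}$ with $|k|\ge2$. What remains is a multiple of $w$, that is, a multiple of $\PP'(0)$. Conversely, assume that $\tau\PP'(0)+\delta\zeta=0$. Then $\zeta$ is periodic, $f$ is even, $a^++a^-=-wf$, and $h_k=0$ for $k\ge2$. So $f=0$, $a=0$ and $\tau=0$.

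\emph{Step 4.} To prove the claim, note that the points $2k\alpha\in\R/\Z$ with $0\le k\le n$ have mutual distances at least $\kappa/n$, for some fixed $\kappa>0$. So the $j$-th smallest of the numbers $\operatorname{dist}(2k\alpha,\Z)$, $1\le k\le n$, is at least $j\kappa/(2n)$. Their product is therefore at least $n!\,(\kappa/2n)^n\ge(\kappa/2e)^n$. It follows that
\begin{equation}\label{sd}
\prod_{k=1}^n\bigl(1+|t_k|+|t_k|^{-1}\bigr)\le\prod_{k=1}^n\frac3{|\sin(2\pi k\alpha)|}\le C^n .
\end{equation}
With $Y_k=(f_k,f_{k+2})$ and $Z_k=(h_k/t_{k-1},0)$, equation \eqref{rec} takes the form
\[
Y_{k-2}=M_kY_k+Z_k,\qquad \|M_k\|\le C\bigl(1+|t_{k-1}|^{-1}\bigr)\bigl(1+|t_{k+1}|\bigr).
\]
By \eqref{sd}, the sequence $Z$ is rapid, and $\|M_{k+2}M_{k+4}\cdots M_l\|\le C_1^l$. Thus
\[
Y_k=Z_{k+2}+M_{k+2}Z_{k+4}+M_{k+2}M_{k+4}Z_{k+6}+\cdots
\]
converges and defines a rapid solution. If $Y$ is a rapid solution with $Z=0$, then $Y_k=M_{k+2}\cdots M_lY_l\to0$ as $l\to\infty$. This proves uniqueness.
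\end{proof}

From now on let $\delta=\delta_{P_*}$, $u=\PP_*'(0)$ and $u_J=\delta J$. The gauge $\Phi_0$ maps the deformations of $\PP(0)$ bijectively to those of $P_*$, and it maps $\delta_{\PP(0)}\zeta$ to $\delta(\Phi_0\zeta\Phi_0^{-1})$. By \eqref{Pstar}, $u$ differs from $\Phi_0\cdot\PP'(0)$ by an element of $\delta\g$. So Lemma \ref{rigid} shows that
\begin{equation}\label{split}
\{\text{deformations of }P_*\}=\C u\oplus\delta\g,\qquad u\ne0,\qquad \delta\text{ is injective}.
\end{equation}
Write $T=D\TT(P_*)$. Differentiating \eqref{Pstar} and \eqref{equiv}, we obtain
\begin{equation}\label{action}
Tu=\beta^{-1}u,\qquad T\delta\zeta=\delta\sigma\zeta,\qquad Tu_J=-u_J .
\end{equation}

\subsection{The extended transformation}

To define $\RG_3$ we normalize determinants, correct the commutator, and fix the rotation. In this subsection and the next, $B_\circ$ and $A_\circ$ are the symmetric factors of $P_*$, and derivatives are taken at $P_*$.

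\emph{Determinants.} Let $\NN$ divide each symmetric factor by the square root of its determinant. These determinants are even functions, so $\NN$ is an analytic map from a neighborhood of $P_*$ to $\FF$. Its derivative is a projection onto
\[
\FF_1=\{(\dot B,\dot A)\in\FF:\ \tr(B_\circ^\dagger\dot B)=\tr(A_\circ^\dagger\dot A)=0\}.
\]
This projection maps polynomials to entire functions. Hence entire pairs are dense in $\FF_1$.

\emph{Commutators.} Differentiating \eqref{comm} along the curve $\NN(P_*+\varepsilon v)$ gives, for $v\in\FF_1$,
\begin{equation}\label{lincomm}
D\Delta\,Tv=\mathcal K\,D\Delta\,v,\qquad
(\mathcal K\chi)(x)=-L\,A_\circ(\beta x+\half)^{-1}\chi(\beta x)A_\circ(\beta x-\half)^{-1}L .
\end{equation}
Fix an integer $d\ge1$ such that, in the Euclidean operator norm,
\begin{equation}\label{d}
\beta^d\,\|A_\circ(\half)^{-1}\|\,\|A_\circ(-\half)^{-1}\|\le\beta .
\end{equation}
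Let $j(P)\in\R^{4d}$ be the list of the Taylor coefficients of $\Delta(P)$ at $0$ of order less than $d$, and let $\FF_2=\FF_1\cap\ker Dj$. Since $\TT$ preserves unit determinants, \eqref{lincomm} shows that $T\FF_2\subset\FF_2$. Choose a linear map $Q:\R^{4d}\to\FF_1$ such that $Dj\,Q$ is the identity on $Dj(\FF_1)$. By density, we can take the values of $Q$ to be entire. Define
\[
\CC(P)=\NN(P)-Q\,j(\NN(P)).
\]
Then $\CC$ fixes every proper pair, and $D\CC$ is a projection onto $\FF_2$.

\emph{Rotations.} By \eqref{split}, the vectors $u$ and $u_J$ are linearly independent. Choose bounded linear functionals $\ell_1,\ell_2$ on $\FF$ that are dual to $u,u_J$. For $P$ near $P_*$, the equation $\ell_1(\PP_*(s)-P)=0$ has a unique small solution $s$, which is analytic in $P$. With this $s$, set $\vartheta(P)=\ell_2(\PP_*(s)-P)$. Then $\vartheta$ vanishes on the curve $\PP_*$, and $D\vartheta=-\ell_2$.

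We now define
\begin{equation}\label{R3}
\RG_3(P)=\TT\bigl(e^{\vartheta(P)J}\cdot\CC(P)\bigr).
\end{equation}
For proper $P$, this is \eqref{RG} with the orthogonal reflection $L_3=e^{-\vartheta(P)J}L$. In particular,
\begin{equation}\label{Wu}
\RG_3\PP_*(s)=\PP_*(s/\beta)\qquad\text{for $s$ near }0.
\end{equation}

\subsection{Proof of Theorem \ref{thmA}}\label{proofA}

It remains to describe the spectrum of $D\RG_3$. By \eqref{R3} and \eqref{action},
\[
D\RG_3\,v=T\,D\CC\,v+\ell_2(v)\,u_J .
\]
This operator is compact, and its range lies in $\FF_2$. It annihilates $u_J$, and on $\FF_2$ it agrees with $T$ modulo $u_J$.

Let $V_0\subset\FF_2$ be the sum of the generalized eigenspaces of $D\RG_3$ for the eigenvalues of modulus greater than $\beta$. This space is finite-dimensional. It contains $u$, with eigenvalue $\beta^{-1}$, and it does not contain $u_J$. We have to show that $V_0=\C u$. The space $V=V_0\oplus\C u_J$ is invariant under $T$, and all eigenvalues of $T|_V$ have modulus greater than $\beta$.

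First, $V=T^nV$ for all $n$. So the elements of $V$ are entire, by \eqref{improve}.

Next, we claim that $D\Delta$ vanishes on $V$. Otherwise, by \eqref{lincomm}, the space $D\Delta(V)$ contains an eigenfunction $\chi$ of $\mathcal K$ whose eigenvalue $\mu$ satisfies $|\mu|>\beta$. Since $V\subset\FF_2$, the first nonzero Taylor coefficient of $\chi$ has order at least $d$. Comparing this coefficient on the two sides of $\mathcal K\chi=\mu\chi$ and using \eqref{d}, we get $|\mu|\le\beta$, a contradiction.

So $V$ consists of deformations of $P_*$. By \eqref{split} and \eqref{action}, we have $V=\C u\oplus\delta\mathfrak h$, where $\mathfrak h\subset\g$ is a finite-dimensional $\sigma$-invariant space on which all eigenvalues of $\sigma$ have modulus greater than $\beta$. But $\sigma$ acts on the $k$-th Taylor coefficient by $\zeta_k\mapsto\beta^kL\zeta_kL$, with eigenvalues $\pm\beta^k$. Hence all coefficients with $k\ge1$ vanish on $\mathfrak h$, and $\mathfrak h\subset\C J$. Thus $\dim V\le2$, and $V_0=\C u$. \qed

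\subsection{Proof of Theorem \ref{thmB}}\label{proofB}

We use the stable manifold theorem \cite[Section 5]{HPS} in the following form. Consider a $C^1$ map on a Banach space, with a fixed point $P_*$ where the spectrum of the derivative consists of a simple eigenvalue of modulus greater than $1$ and a part in $|z|<\half$. Then the local unstable manifold is a $C^1$ curve. The local stable manifold is a $C^1$ hypersurface transversal to this curve, and the $n$-th iterate of a point $P$ on it lies within $C2^{-n}\|P-P_*\|$ of $P_*$.

The convergence in part (a) was proved in Subsection \ref{limit}. By \eqref{Wu}, the points $\PP_*(s)$ have backward orbits that tend to $P_*$. Since $\PP_*'(0)\ne0$, they parametrize the local unstable manifold. This proves (a).

Part (b) follows by a standard argument, of the kind used for period doubling in \cite{CEL}. We include the details.

\begin{lemma}\label{curves}
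There is $r_0>0$ such that the following holds. Let $\mathsf H$ be a family on $|s|<2r_0$ whose distance $\eta$ from $\PP_*$ is sufficiently small. Then there are real numbers $s_1$ and $c\ne0$ such that $\mathsf H_n(s)=\RG_3^n\mathsf H(s_1+c\beta^ns)$ satisfies
\[
\|\mathsf H_n(s)-\PP_*(s)\|\le C\eta2^{-n},\qquad |s|\le r_0,\quad n\ge0 .
\]
\end{lemma}

\begin{proof}
The spectral radius of $D\RG_3(P_*)$ is $\beta^{-1}$. So after passing to an equivalent norm, $\|D\RG_3\|\le\beta^{-3/2}$ on some complex ball centered at $P_*$. Choose $r_0$ so small that, for $|s|\le2r_0$, equation \eqref{Wu} holds and $\PP_*(s)$ lies in the concentric ball of half the radius.

The curve $\PP_*$ crosses the stable manifold transversally at $s=0$. Hence $\mathsf H$ meets this manifold at a real parameter $s_1=O(\eta)$, and $\RG_3^n\mathsf H(s_1)=P_*+O(\eta2^{-n})$.

Let $M=\beta D\RG_3(P_*)$. By Theorem \ref{thmA}, $M^n=\Pi+O(4^{-n})$, where $\Pi$ is a projection onto $\C u$. The vectors $v_n=\beta^n(\RG_3^n\circ\mathsf H)'(s_1)$ satisfy
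\[
v_0=u+O(\eta),\qquad v_{n+1}=(M+E_n)v_n,\qquad \|E_n\|=O(\eta2^{-n}).
\]
So $v_n=M^nv_0+\sum_{k<n}M^{n-1-k}E_kv_k$. This shows first that $v_n$ is bounded, and then that $v_n=u/c+O(\eta2^{-n})$ for a real number $c=1+O(\eta)$.

With these values of $s_1$ and $c$, the function $\mathsf H_n-\PP_*$ and its derivative are $O(\eta2^{-n})$ at $s=0$. Let $\varepsilon_n$ be the supremum of $\|\mathsf H_n-\PP_*\|$ on $|s|\le r_0$. Then $\varepsilon_0=O(\eta)$. We subtract the Taylor polynomial of degree one and apply the Schwarz lemma, to get
\[
\|\mathsf H_n(s)-\PP_*(s)\|\le\beta^2\varepsilon_n+C\eta2^{-n},\qquad |s|\le\beta r_0 .
\]
Since $\mathsf H_{n+1}(s)-\PP_*(s)=\RG_3\mathsf H_n(\beta s)-\RG_3\PP_*(\beta s)$, it follows that
\[
\varepsilon_{n+1}\le\beta^{1/2}\varepsilon_n+C'\eta2^{-n},
\]
as long as $\mathsf H_n$ stays in the ball. As $\beta^{1/2}<\half$, induction gives $\varepsilon_n\le C''\eta2^{-n}$. For small $\eta$, this bound also keeps all $\mathsf H_n$ in the ball.
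\end{proof}

Let $D=\{|s|<r_0\}$, and let $r>0$ be given. By \eqref{Pstar}, we can fix $m$ with $2r_0\beta^m<r$ such that $\TT^m\PP(\beta^ms)$ is as close to $\PP_*(s)$ on $|s|<2r_0$ as we wish. The map $\TT^m$ is a bounded polynomial. So Lemma \ref{curves} applies to $\mathsf H(s)=\TT^m\QQ(\beta^ms)$, for every family $\QQ$ in some open neighborhood of the AM family. This gives \eqref{univ} in the norm of $\FF$, with $s_*=\beta^ms_1$.

Next we enlarge the domain in $x$. Suppose that the symmetric factors of $\mathsf H_n$ converge uniformly on $D\times\{|x|<R\}$ for some $R>\half$, as they do for $R=\rho_G$. Then the same is true for $e^{\vartheta(\mathsf H_n)J}\cdot\CC(\mathsf H_n)$. Indeed, the determinants tend to $1$, the values of $\vartheta$ and $j$ tend to $0$, and $Q$ has entire values. By \eqref{improve}, convergence now holds with $R-\half$ multiplied by $\beta^{-1}$. Repeating this step, we get convergence on all compact subsets of $D\times\C$.

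Finally, assume that the pairs in $\QQ$ are proper. Then $\CC$ acts trivially along their orbits. By \eqref{equiv}, $\TT(e^{\theta J}\cdot P)=e^{-\theta J}\cdot\TT P$. Hence
\[
\mathsf H_n(s)=\TT^n\bigl(e^{\theta_n(s)J}\cdot\mathsf H(s_1+c\beta^ns)\bigr),\qquad
\theta_n(s)=\sum_{k<n}(-1)^k\vartheta\bigl(\mathsf H_k(\beta^{n-k}s)\bigr).
\]
The $k$-th term of the sum is $O(2^{-k})$, because $\vartheta$ vanishes on $\PP_*$. So $\theta_n(s)$ converges, uniformly on $D$, to the real constant $\theta=\sum_k(-1)^k\vartheta(\mathsf H_k(0))$. Therefore
\[
\TT^{n+m}\bigl(e^{(-1)^m\theta J}\cdot\QQ(s_*+c\beta^{n+m}s)\bigr)
=e^{(-1)^n(\theta-\theta_n(s))J}\cdot\mathsf H_n(s)\longrightarrow\PP_*(s).
\]
This is the last claim of Theorem \ref{thmB}. \qed

\end{document}
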